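\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\rb}{{\rm b}}
\newcommand{\rw}{{\rm w}}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\title[Stationarity for the bead dynamics]{A short proof of stationarity for the $(2+1)$-dimensional bead dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toninelli proved that the irreversible bead dynamics on lozenge tilings of the plane, started from a Gibbs state $\pi_\rho$ of non-extremal slope, is well defined and preserves $\pi_\rho$. We give a short proof that takes place entirely on the infinite lattice. If the jump rates are turned off logarithmically between distances $n$ and $n^2$ from the origin, then the law of the whole configuration at time $t$ is within $O(t/\sqrt{\log n})$ of $\pi_\rho$ in total variation. Monotonicity then removes the cut-off. The proof needs no torus, no comparison with the Hammersley process and no bound on the propagation of information, and it applies to domino tilings as well. We add a short derivation of the $O(\log t)$ bound on the variance of the height, for all non-extremal slopes.
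\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional example shows the mechanism behind the result. Put particles on a discrete circle, at most one per site, and let each of them jump at rate $1$ to every empty site that lies between it and the next particle. This is the discrete Hammersley process. It is irreversible, and yet the uniform measure is stationary: the number of jumps out of a configuration and the number of jumps into it are both equal to the number of empty sites.

The bead dynamics is a two-dimensional relative of this process. The horizontal lozenges of a tiling of the plane, called beads, form interlaced vertical columns. A bead jumps at rate $p$ to each position above it, and at rate $q$ to each position below it, that the interlacing allows. The case $p=0$ is the growth model of Borodin and Ferrari \cite{BF}. The main theorem of Toninelli \cite{T}, stated below as Theorem \ref{th:main}, says that for all $p,q$ the process can be started from a Gibbs state $\pi_\rho$ and leaves it invariant.

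On a torus this follows, as on the circle, from a balance between inflow and outflow. The difficulty is the infinite lattice, where jump lengths and total jump rates are unbounded. In \cite{T}, existence comes from a comparison with the Hammersley process and a theorem of Sepp\"al\"ainen \cite{S}. The gaps between beads are then controlled uniformly in time, both on the torus and in the plane. This yields a bound on the propagation of information, which is used to couple the two dynamics.

We replace these steps by one second-moment computation. Multiply the rate of the jumps to position $e$ by a number $c(e)\in[0,1]$. The defect of stationarity of $\pi_\rho$ is then a function $D=\sum_e c(e)d_e$, where $d_e$ is the inflow minus the outflow due to those jumps. The balance just mentioned says that the covariances of the $d_e$ add up to zero, so $\pi_\rho(D^2)$ is bounded by the Dirichlet energy of $c$. In two dimensions, a cut-off that equals $1$ on a given ball can have arbitrarily small energy. The process with such a cut-off is almost stationary \emph{in total variation}, so there is no need to follow the influence of the boundary. Since the dynamics is monotone, slowly varying and sharp cut-offs have the same limit.

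The proof of Theorem \ref{th:main} consists of Sections \ref{sec:slow}--\ref{sec:stat} and the gap estimate of Lemma \ref{lem:gap}. Sections \ref{sec:speed} and \ref{sec:fluct} deal with the other results of \cite{T}, on dominos and on the growth of the interface.

\subsection{Relation with earlier work}
The balance between inflow and outflow, and the monotonicity in the cut-off, are both observations of \cite{T}; we reprove them. Logarithmic cut-offs are the classical tool of Mermin--Wagner arguments in two dimensions \cite{MW,MS,FP}. The special role of dimensions one and two for the stationary measures of lattice dynamics goes back to Holley and Stroock \cite{HS}. What we contribute is the use of such a cut-off on the rates of the bead dynamics, through Lemmas \ref{lem:cov}--\ref{lem:FK}.

We do not know of another proof of Theorem \ref{th:main}. The paper \cite{CT} generalizes the computation on the torus. The papers \cite{LT,LeT} construct the totally asymmetric dynamics from deterministic initial data and prove locality estimates and hydrodynamic limits; they refer to \cite{T} for stationarity. The recent construction of a reversible Brownian analogue \cite{CGT} uses gap estimates and disagreement percolation in the spirit of \cite{T}. These methods also give information that ours does not, namely quantitative locality and existence for explicit classes of initial conditions.

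\section{The bead dynamics and its stationary states}

\subsection{Configuration space}
Call the horizontal edges of the hexagonal lattice \emph{positions}. They are arranged in vertical columns $\ell\in\Z$. The positions of column $\ell$ have vertical coordinates, or \emph{levels}, in $\Z+\ell/2$, and consecutive positions are separated by one face. A \emph{bead} is a dimer that occupies a position. In formulas, a bead or a position stands for its level. We write $|e|$ for the Euclidean distance from $e$ to the origin and $|e-e'|$ for the distance between two positions.

Let $\Omega$ be the set of dimer coverings (equivalently, lozenge tilings) in which the beads of every column are unbounded in both directions. Beads interlace: between two consecutive beads of a column there is exactly one bead of each adjacent column. Conversely, an interlaced configuration comes from a unique covering, and the dimers in a finite region are determined by finitely many beads.

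A bead $b$ has two \emph{upper neighbours}, the first beads above it in the two adjacent columns, and likewise two \emph{lower neighbours}. Let $\beta^+(b)$ be the smaller level of its upper neighbours and $\beta^-(b)$ the larger level of its lower neighbours. The positions available to $b$ in its column are
\[
I_b^+=\{e: b<e<\beta^+(b)\},\qquad I_b^-=\{e:\beta^-(b)<e<b\}.
\]
For distinct positions $a,e$ in one column, let $A_{a,e}$ be the event that there is a bead at $a$ and that $e$ is available to it. In terms of dimers, consider the cycle that surrounds the faces between $a$ and $e$. The event $A_{a,e}$ says that every second edge of this cycle, starting from $a$, is a dimer. The jump from $a$ to $e$ rotates the dimers along the cycle, and maps $A_{a,e}$ bijectively onto $A_{e,a}$.

\subsection{Gibbs states}\label{sec:gibbs}
A \emph{non-extremal slope} is a triple $\rho$ of positive numbers with sum $1$. There is a unique translation-invariant ergodic measure $\pi=\pi_\rho$ under which the three kinds of dimers have densities $\rho_1,\rho_2,\rho_3$ and which has the Gibbs property: given the dimers outside a finite set of edges, all completions are equally likely \cite{KOS,K}. Throughout, $C$ denotes a constant that depends only on $\rho$ and may change from line to line.

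The proof of the main theorem uses only two properties of $\pi$.
\begin{itemize}
\item[(G1)] The jump from $a$ to $e$ maps the restriction of $\pi$ to $A_{a,e}$ onto the restriction of $\pi$ to $A_{e,a}$.
\item[(G2)] The probability that $r$ given consecutive positions of a column contain no bead is at most $C\exp(-r/C)$.
\end{itemize}
The first is immediate from the Gibbs property. The second is a classical consequence of the determinantal structure of $\pi$ and is proved in Lemma \ref{lem:gap}. It implies $\pi(\Omega)=1$.

For a face $x$, the numbers of upward and downward jumps across $x$ that are currently possible are
\begin{equation}\label{eq:j}
j_x^+=\sum_{a<x<e}\one_{A_{a,e}},\qquad j_x^-=\sum_{a<x<e}\one_{A_{e,a}},
\end{equation}
where $a,e$ run over the column of $x$. By (G1) and (G2), $\pi(j_x^+)=\pi(j_x^-)\le C$.

\subsection{Definition of the dynamics and the main theorem}
Define $T_e^\pm:\Omega\to\Omega$ as follows. If $e\in I_b^\pm$ for some bead $b$, which is then unique, $T^\pm_e$ moves $b$ to $e$. Otherwise it does nothing. Fix $p,q\in[0,1]$. Each position $e$ carries two Poisson clocks, of rates $p$ and $q$, all independent. A ring of the $p$-clock applies $T_e^+$, and a ring of the $q$-clock applies $T_e^-$. Beads keep their identity, and hence their neighbours, as they move.

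As in \cite{T}, the process is defined through cut-offs. Keep only the $p$-clocks with $|e|\le K_p$ and the $q$-clocks with $|e|\le K_q$, and let $z_t(b;K_p,K_q)$ be the level of bead $b$ at time $t$. Set
\begin{equation}\label{eq:limit}
z_t(b)=\lim_{K_q\to\infty}\lim_{K_p\to\infty}z_t(b;K_p,K_q).
\end{equation}
Both limits are monotone (see Section \ref{sec:finite}). When all the $z_t(b)$ are finite, they form a configuration $X_t$. We write $\E_\sigma$ for the expectation when the initial configuration is $\sigma$, and $\E=\int\pi(d\sigma)\E_\sigma$.

\begin{theorem}[{\cite[Theorem 2.4]{T}}]\label{th:main}
Let $\rho$ be a non-extremal slope. For $\pi_\rho$-almost every initial configuration, almost surely, the limit \eqref{eq:limit} is finite for all beads $b$ and all $t\ge0$. For every bounded local function $f$ of the dimer configuration and every $t\ge0$,
\[
\E f(X_t)=\pi_\rho(f).
\]
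\end{theorem}

\section{Growth of the interface}\label{sec:speed}

Let $h$ be the usual height function of the covering, defined on the faces up to an additive constant. Its increments are local functions of the dimers. A bead that crosses a face $x$ upward changes $h_x$ by $-1$, and one that crosses it downward changes $h_x$ by $+1$. Let $Q_x(t)$ be the total change of $h_x$ up to time $t$.

\begin{theorem}\label{th:fluct}
Start the process from $\pi_\rho$, with $\rho$ non-extremal. Then $J=\pi_\rho(j_x^+)$ does not depend on $x$, and
\[
\E Q_x(t)=(q-p)Jt\quad(t\ge0),\qquad \Var Q_x(t)\le C\log t\quad(t\ge2).
\]
\end{theorem}

The equilibrium quantity $J$ is positive; it is computed in \cite{CF} for lozenges and in \cite{CFT} for dominos. With Chebyshev's inequality, Theorem \ref{th:fluct} gives the fluctuation bounds of \cite[Theorems 3.1 and 3.2]{T}, without the condition on $\rho$ imposed in the second of them. That condition was first removed by Chhita, Ferrari and Toninelli \cite{CFT}.

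\subsection{Dominos}\label{sec:dominos}
On $\Z^2$, give the vertex $(x_1,x_2)$ the level $x_1+x_2$, and let $Y_\ell$ be the staircase path $\{x_1-x_2\in\{2\ell,2\ell+1\}\}$. Column $\ell$ is the zig-zag strip between $Y_{\ell-1}$ and $Y_\ell$. Its positions are the edges that join these two paths, and there is one with midpoint at each level $z\in\Z+1/2$. The endpoint on $Y_{\ell-1}$ has level $z^{\rm L}$, the odd number among $z\pm1/2$. The endpoint on $Y_\ell$ has level $z^{\rm R}$, the even one. Interlacing means that along $Y_\ell$ the endpoints of the beads of columns $\ell$ and $\ell+1$ alternate.

To define $\beta^\pm(b)$, use for each neighbour of $b$ the level of its endpoint that faces the column of $b$. All the other definitions, and the description of $A_{a,e}$ by a cycle, are unchanged. This gives the domino dynamics of \cite[Section 3.1]{T}. The non-extremal slopes are now the interior points of a square, and translations are understood to preserve the bipartite colouring.

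\begin{theorem}\label{th:dominos}
Theorems \ref{th:main} and \ref{th:fluct} are also valid on $\Z^2$.
\end{theorem}

\section{Dynamics with a slowly varying cut-off}\label{sec:slow}

\subsection{Inflow minus outflow}
For a position $e$, with $a$ running over its column, put
\[
d_e^+=\sum_{a<e}(\one_{A_{e,a}}-\one_{A_{a,e}}),\qquad
d_e^-=\sum_{a>e}(\one_{A_{e,a}}-\one_{A_{a,e}}).
\]
Thus $d_e^+$ equals $|I_b^-|$ if a bead $b$ sits at $e$, equals $-1$ if $e\in I_b^+$ for some bead $b$, and vanishes otherwise.

Let $R_e$ be the least $r$ such that there are at least two beads among the $r$ positions just above $e$, and at least two among the $r$ positions just below. By (G2), $R_e$ has exponential tails, uniformly in $e$. Clearly $|d_e^\pm|\le R_e$. By (G1), for $f\in L^2(\pi)$,
\begin{equation}\label{eq:adj}
\pi(f\circ T_e^+-f)=\sum_{a<e}\pi\big(f\one_{A_{e,a}}-f\one_{A_{a,e}}\big)=\pi(f d_e^+),
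\end{equation}
and in the same way $\pi(f\circ T_e^--f)=\pi(fd_e^-)$.

\begin{lemma}\label{lem:cov}
For either choice of sign, $\Gamma(e,e')=\pi(d_e^\pm d_{e'}^\pm)$ satisfies
\[
|\Gamma(e,e')|\le C\exp(-|e-e'|/C),\qquad \sum_{e'}\Gamma(e,e')=0.
\]
\end{lemma}

\begin{proof}
We take the sign $+$; for the other, exchange up and down. By \eqref{eq:adj},
\[
\Gamma(e,e')=\pi(\Delta_{e'}),\qquad \Delta_{e'}=d^+_{e'}\circ T_e^+-d^+_{e'}.
\]
Suppose that $T_e^+$ moves a bead $b$ up by $k$, since otherwise every $\Delta_{e'}$ vanishes. The only sets of available positions that can change are $I_b^\pm$, the sets $I_u^-$ of the two upper neighbours $u$, and the sets $I_w^+$ of the two lower neighbours $w$. Before and after the move, these beads and sets lie between the levels of the beads that precede and follow $b$ in its column. Hence
\[
|\Delta_{e'}|\le CR_e\one_{\{|e-e'|\le CR_e\}}.
\]
This proves the first claim, and allows us to sum over $e'$ under the expectation.

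It remains to check that $\sum_{e'}\Delta_{e'}=0$. This sum is the change of $|I^-|-|I^+|$, added over all beads. The bead $b$ contributes $2k$. Let $w<u$ be its two neighbours in one adjacent column, and let $b'$ be the bead between them in the next column on that side. Then
\begin{equation}\label{eq:minmax}
|I_u^-|-|I_w^+|=\big(u-\max(b,b')\big)-\big(\min(b,b')-w\big)=u+w-b-b'.
\end{equation}
So each of the two adjacent columns contributes $-k$, and the total is zero.
\end{proof}

\subsection{The logarithmic cut-off}
A \emph{cut-off} is a finitely supported function $c$ from the positions to $[0,1]$. Put $D_c^\pm=\sum_ec(e)d_e^\pm$. For $n\ge2$ let
\[
c_n(e)=\begin{cases}1&\text{if }|e|\le n,\\ 2-\log|e|/\log n&\text{if }n\le|e|\le n^2,\\ 0&\text{if }|e|\ge n^2.\end{cases}
\]
Note that $c_n$ is nondecreasing in $n$.

\begin{lemma}\label{lem:energy}
We have $\pi\big((D_{c_n}^\pm)^2\big)\le C/\log n$.
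\end{lemma}

\begin{proof}
Since $\Gamma$ is symmetric and its rows sum to zero,
\[
\pi\big((D_{c_n}^\pm)^2\big)=\sum_{e,e'}\Gamma(e,e')c_n(e)c_n(e')=-\frac12\sum_{e,e'}\Gamma(e,e')\big(c_n(e)-c_n(e')\big)^2 .
\]
By symmetry it suffices to consider $|e|\le|e'|$. The difference $c_n(e)-c_n(e')$ then vanishes unless $|e|\le n^2$, and it is at most $|e-e'|/(\max(|e|,n)\log n)$. Summing first over $e'$, with the decay of $\Gamma$, we get the bound
\[
\frac{C}{(\log n)^2}\sum_{|e|\le n^2}\frac1{\max(|e|,n)^2}\le\frac C{\log n}.\qedhere
\]
\end{proof}

\subsection{Approximate stationarity}
Give every ring an independent mark, uniform in $(0,1)$. For cut-offs $c,c'$, keep a $p$-ring at $e$ if its mark is at most $c(e)$, and a $q$-ring at $e$ if its mark is at most $c'(e)$. Call the resulting process $X^{c,c'}$ and its bead levels $z_t^{c,c'}(b)$. It has the bounded generator
\[
\mathcal Lf=\sum_e\big[p\,c(e)(f\circ T_e^+-f)+q\,c'(e)(f\circ T_e^--f)\big].
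\]
By \eqref{eq:adj}, for bounded $f$,
\[
\pi(\mathcal Lf)=\pi(Df),\qquad\text{where }D=pD_c^++qD_{c'}^-.
\]
Define the weight $W_t=\exp\big(-\int_0^t|D(X_s^{c,c'})|\,ds\big)$, which decreases from $W_0=1$.

\begin{lemma}\label{lem:FK}
For every measurable $f\ge0$,
\begin{equation}\label{eq:FK}
\E\big[W_tf(X_t^{c,c'})\big]\le\pi(f),\qquad\text{and}\qquad \E[1-W_t]\le t\,\pi(|D|).
\end{equation}
Consequently, for every measurable $f$ with values in $[0,1]$,
\begin{equation}\label{eq:TV}
\big|\E f(X_t^{c,c'})-\pi(f)\big|\le t\,\pi(|D|).
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may take $f$ bounded in the first inequality. Let $F_t(\sigma)=\E_\sigma[W_tf(X^{c,c'}_t)]\ge0$. Conditioning on the first ring that is kept gives the backward equation $\partial_tF_t=\mathcal LF_t-|D|F_t$. Its right side is dominated by an integrable function, so
\[
\frac d{dt}\pi(F_t)=\pi\big((D-|D|)F_t\big)\le0 .
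\]
This is the first inequality. The second follows from it, because
$1-W_t=\int_0^tW_s|D(X_s^{c,c'})|\,ds$. Adding the two gives $\E f(X_t^{c,c'})\le\pi(f)+t\,\pi(|D|)$ when $0\le f\le1$. Applying this also to $1-f$ gives \eqref{eq:TV}.
\end{proof}

\section{The limit is finite}\label{sec:finite}

We begin with monotonicity. For a bead $b$ in the column of $e$, the map $T_e^+$ sends the level $b$ to $\max(b,e)$ if $e<\beta^+(b)$, and leaves it unchanged otherwise. The new level is at least $b$, and it is a nondecreasing function of the levels of $b$ and of its neighbours. In the same way, $T_e^-$ preserves the order between configurations and can only lower beads. By induction on the rings, $z_t^{c,c'}(b)$ is nondecreasing in $c$ and nonincreasing in $c'$.

This has two consequences. First, $\one_{\{|e|\le n\}}\le c_n(e)\le\one_{\{|e|\le n^2\}}$, so the sharp cut-offs in \eqref{eq:limit} can be replaced, one after the other, by logarithmic ones:
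\begin{equation}\label{eq:same}
z_t(b)=\lim_{m\to\infty}\lim_{n\to\infty}z_t^{c_n,c_m}(b).
\end{equation}
Second, for all cut-offs $c,c'$ and all $s\le t$,
\begin{equation}\label{eq:window}
\lim_{m\to\infty}z_t^{0,c_m}(b)\le z_s^{c,c'}(b)\le\lim_{n\to\infty}z_t^{c_n,0}(b).
\end{equation}

\begin{proof}[Proof of the first part of Theorem \ref{th:main}]
It is enough to show that, for each integer $t$ and with initial law $\pi$, the two bounds in \eqref{eq:window} are almost surely finite for all $b$. We treat the upper one; the lower one is symmetric.

Let $N_x^n(t)$ be the number of beads that cross the face $x$ up to time $t$ in the process $X^{c_n,0}$. Crossings occur at rate at most $j_x^+$. Since the weight $W$ of this process is decreasing, \eqref{eq:FK} gives
\[
\E\big[W_tN_x^n(t)\big]\le\E\int_0^tW_s\,dN_x^n(s)\le\int_0^t\E\big[W_s\,j_x^+(X_s^{c_n,0})\big]\,ds\le t\,\pi(j_x^+)\le Ct.
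\]
As $n\to\infty$, $N_x^n(t)$ increases to a limit $N_x$, while $W_t\to1$ in probability by \eqref{eq:FK} and Lemma \ref{lem:energy}. By Fatou's lemma, $\E N_x\le Ct$ for every face $x$.

Suppose that $z_t^{c_n,0}(b)\to\infty$ for some bead $b$. For a face $x$ above $b$ in its column, $N_x$ is then at least the number of beads that were initially between $b$ and $x$. So $N_x\to\infty$ as $x$ moves up the column. By Fatou's lemma again this has probability zero, and there are countably many columns.
\end{proof}

\section{Stationarity of the Gibbs states}\label{sec:stat}

\begin{proof}[Proof of the second part of Theorem \ref{th:main}]
We may assume that $0\le f\le1$. By \eqref{eq:TV} and Lemma \ref{lem:energy},
\[
\big|\E f(X_t^{c_n,c_m})-\pi(f)\big|\le Ct\Big(\frac1{\sqrt{\log n}}+\frac1{\sqrt{\log m}}\Big).
\]
Both limits in \eqref{eq:same} are finite and levels are discrete, so in each limit the level of every bead is eventually constant. Hence the limit configurations are interlaced. Near each of them, the local function $f$ is determined by finitely many beads, so $\lim_m\lim_nf(X_t^{c_n,c_m})=f(X_t)$ almost surely. Bounded convergence, applied twice, gives $\E f(X_t)=\pi(f)$.
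\end{proof}

\begin{remark}\label{rem:clocks}
The limit process obeys all the clocks. By \eqref{eq:window}, up to time $t$ a bead stays in a finite window that does not depend on the cut-offs, and it can move only at the finitely many rings in that window. So its whole trajectory on $[0,t]$ is eventually constant in each limit of \eqref{eq:same}. The update of a bead involves only the bead and its neighbours, and therefore passes to the limit. Thus $X$ is adapted, bead trajectories are right-continuous step functions, and each ring acts on $X$ by the corresponding map $T_e^\pm$.
\end{remark}

\subsection{Square lattice}
Property (G1) holds for the same reason as before, and Lemma \ref{lem:gap} gives (G2). Monotonicity holds because $z^{\rm L}$ and $z^{\rm R}$ are nondecreasing in $z$. The only change is in \eqref{eq:minmax}. Its right side becomes $u+w-b^{\rm R}-(b')^{\rm L}$ for the column to the right of $b$, and $u+w-b^{\rm L}-(b')^{\rm R}$ for the column to the left. Since $b^{\rm L}+b^{\rm R}=2b$, the two columns together still contribute $-2k$. This proves Theorem \ref{th:main} on $\Z^2$.

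\section{Speed and fluctuations}\label{sec:fluct}

We prove Theorem \ref{th:fluct} on both lattices, which also completes the proof of Theorem \ref{th:dominos}. As in \cite[Section 9]{T}, we compare $Q_x$ with its average over a box. There the side of the box is $t$, which calls for a nearly sharp equilibrium variance estimate. We take the side to be a large power of $t$, and then any polynomial decay is enough.

By Remark \ref{rem:clocks}, $Q_x(t)$ is a sum of integrals against the Poisson clocks, with compensator $\int_0^tv_x(X_s)\,ds$, where $v_x=qj_x^--pj_x^+$. Since $X_s$ has law $\pi$,
\[
\E Q_x(t)=t\,\pi(v_x)=(q-p)\,t\,\pi(j_x^+).
\]
The difference $Q_x(t)-Q_y(t)$ is the increment in time of the local function $h_x-h_y$, so it has mean zero. Taking $p\ne q$, we see that $\pi(j_x^+)$ does not depend on $x$.

Let $\Lambda$ consist of the $L^2$ translates of $x$ by the vectors of an $L\times L$ box of the translation lattice with a corner at $0$, where $L\ge2$. A bar will denote the average over the faces of $\Lambda$. With $g=h_x-\bar h$,
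\begin{equation}\label{eq:dec}
Q_x(t)=g(X_t)-g(X_0)+\int_0^t\bar v(X_s)\,ds+M_t,
\end{equation}
where $M$ is the martingale part of $\bar Q$. Let $n_{a,e}$ be the number of faces of $\Lambda$ between $a$ and $e$. By stationarity and (G2),
\[
\E M_t^2\le tL^{-4}\sum_{a,e}\pi(A_{a,e})\,n_{a,e}^2\le CtL^{-2}.
\]
Write $\sd$ for the standard deviation. The known bound \eqref{eq:logvar} gives $\sd_\pi(g)\le C\sqrt{\log L}$, and Lemma \ref{lem:avg} gives $\sd_\pi(\bar v)\le CL^{-\gamma}$ for some $\gamma\in(0,1)$. By the triangle inequality in \eqref{eq:dec},
\[
\sd Q_x(t)\le C\big(\sqrt{\log L}+tL^{-\gamma}+\sqrt t/L\big).
\]
The choice $L=\lceil t^{1/\gamma}\rceil$ concludes the proof.\qed

\begin{remark}
The order of the limits in \eqref{eq:limit} is immaterial. The opposite order gives levels that are no larger, and hence currents $\tilde Q_x(t)\ge Q_x(t)$. All our arguments apply to it, so the two currents have the same mean. They therefore agree almost surely for rational $t$, and then for all $t$ by right-continuity.
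\end{remark}

\appendix
\section{Equilibrium estimates}

We use the following facts, valid on both lattices for non-extremal $\rho$ \cite[Section 4]{KOS}; see also \cite{K}. Colour the vertices black and white. There is a translation-invariant matrix $\sK(\rb,\rw)$, supported on the edges, whose Fourier symbol $P$ has two zeros on the unit torus. If $\sK^{-1}$ is the matrix with symbol $1/P$, then for distinct edges $\rw_i\rb_i$,
\begin{equation}\label{eq:det}
\pi(\rw_1\rb_1,\dots,\rw_N\rb_N\text{ are dimers})=\prod_{i}\sK(\rb_i,\rw_i)\,\det\big(\sK^{-1}(\rw_i,\rb_j)\big)_{i,j\le N}.
\end{equation}
Moreover,
\begin{equation}\label{eq:logvar}
|\sK^{-1}(\rw,\rb)|\le\frac C{1+|\rw-\rb|},\qquad \Var_\pi(h_x-h_y)\le C\log(2+|x-y|).
\end{equation}
The bounds \eqref{eq:logvar} are needed only for Theorem \ref{th:fluct}.

\begin{lemma}\label{lem:gap}
Property {\rm(G2)} holds on both lattices.
\end{lemma}

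For lozenges this reflects the well-known fact that the beads of a column form a discrete sine process \cite[Section 6.3]{K}. Here is the computation.

\begin{proof}
The white endpoints of the positions of a column form a straight row $(\rw_i)_{i\in\Z}$. Each $\rw_i$ belongs to one position on the hexagonal lattice, and to two on $\Z^2$. Put
\[
S_{ij}=\sum_{\rb}\sK(\rb,\rw_i)\sK^{-1}(\rw_j,\rb),
\]
where the sum is over the neighbours $\rb$ of $\rw_i$ such that $\rw_i\rb$ is not a position. By \eqref{eq:det} and multilinearity, the probability that none of $\rw_1,\dots,\rw_r$ is covered by a bead is $\det(S_{ij})_{i,j\le r}$.

Use Fourier variables $\zeta$ along the row and $\xi$ across it. Then $P=P_1(\zeta)+P_2(\zeta)\xi$, where $P_1$ collects the positions and $P_2\xi$ the other edges. So $S$ is a Toeplitz matrix whose symbol is, for all but finitely many $\zeta$,
\[
\oint_{|\xi|=1}\frac{P_2(\zeta)\xi}{P_1(\zeta)+P_2(\zeta)\xi}\,\frac{d\xi}{2\pi i\xi}=\one_{\{|P_1(\zeta)|<|P_2(\zeta)|\}}.
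\]
In particular $S$ is positive semidefinite, and Hadamard's inequality bounds the determinant by $S_{11}^{\,r}$. Finally $S_{11}<1$, because beads have positive density when $\rho$ is non-extremal.
\end{proof}

\begin{lemma}\label{lem:avg}
There is $\gamma=\gamma(\rho)\in(0,1)$ such that the averages $\bar j^\pm$ of $j^\pm_y$ over $y\in\Lambda$ satisfy $\sd_\pi(\bar j^\pm)\le CL^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $A=A_{a,e}$, with $k$ faces between $a$ and $e$, and let $A'$ be its translate by a vector $y$. We claim that
\begin{equation}\label{eq:covA}
|\pi(A\cap A')-\pi(A)\pi(A')|\le C^k/(1+|y|).
\end{equation}
This is trivial when $|y|$ is at most a large constant times $k$, so assume that it is larger. The event $A$ prescribes $N\le2k+1$ dimers. By \eqref{eq:det}, the left side of \eqref{eq:covA} is at most $C^k|\det B-\det B_0|$, where $B$ is a $2N\times2N$ matrix of entries of $\sK^{-1}$ and $B_0$ is its block-diagonal part.

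The vertices involved lie along two columns, so by \eqref{eq:logvar} all rows of $B$ and $B_0$ have Euclidean norm at most $C$. The rows of $B-B_0$ have norm at most $C\sqrt N/|y|$. Changing one row at a time and using Hadamard's inequality, we get $|\det B-\det B_0|\le2N^{3/2}C^{2N}/|y|$. This proves \eqref{eq:covA}.

It follows that the average of the $L^2$ translates of $\one_A$ has variance at most $C^k/L$. By (G2), this variance is also at most $\pi(A)\le C\exp(-k/C)$. Take a geometric mean of the two bounds, with a small weight $2\gamma$ on the first. The standard deviation of the average is then at most $CL^{-\gamma}\exp(-k/C)$. Each sum in \eqref{eq:j} has $k$ terms of length $k$, and summing over $k$ gives the result.
\end{proof}

\end{document}
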